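\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\aH}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\rr}{\mathbf{r}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Tur\'an Densities and Degeneracy of Non-uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a hypergraph whose set of edge sizes is $R$. Its Tur\'an density $\pi(H)$, measured by the Lubell function, is at least $|R|-1$, and $H$ is degenerate if equality holds. Johnston and Lu determined $\pi(H)$ for $R=\{1,2\}$. When the $2$-edges form a bipartite graph, the values are $\frac54$, $\frac98$ and $1$.

We extend the first two of these cases to $R=\{1,k\}$ for every $k$, which settles a case left open by Bai and Lu. We then show that the third case has no such extension. For all but finitely many sets $R$ of at least two positive integers, and already for $R=\{1,5\}$, no algorithm decides whether an $R$-graph is degenerate. For these $R$, the classification problem of Johnston and Lu thus has a negative solution.
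\end{abstract}

\section{Introduction}
For a hypergraph $H$, let $R(H)$ be the set of sizes of its edges, and let $H^r$ consist of its edges of size $r$. We call $H$ an $R$-graph if $R(H)\subseteq R$. The Lubell function of a hypergraph $G$ on $n$ vertices is $h_n(G)=\sum_{e\in E(G)}\binom{n}{|e|}^{-1}$. The Tur\'an density $\pi(H)$ is the limit of the largest value of $h_n$ on $H$-free $R(H)$-graphs. One always has $\pi(H)\ge |R(H)|-1$, and $H$ is {\em degenerate} if equality holds.

These notions are due to Johnston and Lu \cite{JL}, who determined $\pi(H)$ whenever $R(H)=\{1,2\}$. If $H^2$ is not bipartite, then $\pi(H)=1+\pi(H^2)$. If it is bipartite, then $\pi(H)$ is $\frac54$, $\frac98$ or $1$, according to the paths of odd length between $1$-edges. They left open the classification of degenerate hypergraphs in general.

Let us recall what is known. A $k$-uniform hypergraph is degenerate exactly when it is $k$-partite, by a theorem of Erd\H{o}s \cite{Er}. Bai and Lu \cite{BL} showed that the degenerate $\{1,3\}$-graphs are the subgraphs of blow-ups of one hypergraph on five vertices. So for $R=\{k\}$, $\{1,2\}$ and $\{1,3\}$, degeneracy means having a homomorphism to one fixed hypergraph, and one might expect this for every $R$. Partial results for $R=\{2,3\}$ appear in \cite{BL2}. Bai and Lu also computed the densities of several $3$-partite $\{1,3\}$-graphs. For
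\[H_6=\{1,2,3,124,135,236,145,246,356,456\}\]
they proved $\pi(H_6)\ge\frac43$ and left the upper bound open.

Call a vertex {\em black} if it forms a $1$-edge, and {\em white} otherwise. A $\{1,k\}$-graph is {\em separable} if some vertex set $U$ contains all black vertices, and every $k$-edge meets both $U$ and its complement.

\begin{theorem}\label{t:1k}
Let $k\ge2$, let $R(H)=\{1,k\}$, and suppose that $H^k$ is $k$-partite. Put $\beta_k=\max_{0\le x\le1}\left(1+x-x^k-(1-x)^k\right)$.
\begin{enumerate}
\item If some $k$-edge is entirely black, then $\pi(H)=1+(k-1)k^{-k/(k-1)}$.
\item If no $k$-edge is entirely black and $H$ is not separable, then $\pi(H)=\beta_k$.
\item If $H$ is separable, then $\pi(H)<\beta_k$.
\end{enumerate}
\end{theorem}

Item 1 is implicit in \cite{JL}. For $k=2$ the three items are the three bipartite cases of Johnston and Lu, and $\beta_2=\frac98$. For $k=3$, item 2 gives $\pi(H_6)=\frac43$. When $k=2$, every hypergraph in item 3 is degenerate. Our main result shows that in general the degenerate ones cannot be recognized at all.

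\begin{theorem}\label{t:main}
There is an absolute constant $k_0$ with the following property. Let $R$ be a finite set of at least two positive integers such that
\[\{1,5\}\subseteq R,\qquad\mbox{or}\qquad \{4,5\}\subseteq R,\qquad\mbox{or}\qquad \max R\ge k_0.\]
Then no algorithm decides whether a given hypergraph $H$ with $R(H)=R$ is degenerate.
\end{theorem}

\begin{corollary}\label{c:main}
Let $R$ be as in Theorem \ref{t:main}, and consider hypergraphs $H$ with $R(H)=R$.
\begin{enumerate}
\item There is no finite list of hypergraphs such that $H$ is degenerate if and only if it has a homomorphism to one of them.
\item The difference $\pi(H)-(|R|-1)$ takes arbitrarily small positive values.
\end{enumerate}
\end{corollary}

All these conclusions fail for $|R|=1$, for $\{1,2\}$ and for $\{1,3\}$. Finitely many other sets, among them $\{2,3\}$ and $\{1,4\}$, are not settled here.

The closest earlier work concerns uniform hypergraphs. Li, Liu and Liu \cite{LLL} proved that comparing the Tur\'an density of a finite family with a rational number is undecidable. Li and Liu \cite{LL} proved this for a single $3$-graph and one specially constructed positive threshold. These results do not concern degeneracy, which is decidable in the uniform case. In our problem every level of $H$ must be partite, and the threshold is dictated by $R$. Our proof shares three ideas with \cite{LL}: a periodic tableau with one marked site whose gain is cancelled by any missing edge, the removal of a root by bounded witnesses (from \cite{LLL}), and the use of a product to obtain a single forbidden hypergraph. Products were applied to degeneracy in \cite{BL}. Sparse perturbations of an extremal construction go back to Frankl and R\"odl \cite{FR}, and for multigraphs to R\"odl and Sidorenko \cite{RS}.

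Section 2 fixes notation, and Section 3 proves Theorem \ref{t:1k}. In Section 4 we turn a threshold problem for families of partite hypergraphs into the degeneracy of one hypergraph. In Section 5 we build such families from colored graphs, and realize every rational number in an interval. In Section 6 we encode the halting problem in the spectral radius of a graph. The last section combines these results.

\section{Notation and Lagrangians}
A uniform hypergraph is {\em $\chi$-partite} if its vertices can be split into $\chi$ parts so that no edge meets a part twice. A {\em homomorphism} $H\to P$ is a vertex map that sends each edge onto an edge of the same size. A {\em weighting} of $P$ is a probability vector $x$ on $V(P)$. Write $x(S)=\sum_{v\in S}x_v$ and $x^e=\prod_{v\in e}x_v$. The probability that $r$ independent samples from $x$ form an $r$-edge is $p_r=r!\sum_{e\in P^r}x^e$. The {\em Lagrangian} is $\lambda(P)=\max_x\sum_rp_r$. We use the standard formula
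\begin{equation}\label{eq:pi}
\pi(H)=\sup\{\lambda(P)\colon R(P)\subseteq R(H),\ H\not\to P\}.
\end{equation}
Indeed, the blow-ups of such a $P$ are $H$-free. Conversely, blowing up the members of a finite family does not change its density \cite{JL2}. So $\pi(H)$ is at most the density of the family of homomorphic images of $H$, and it remains to note that $h_n(P)\le\lambda(P)+O(1/n)$.

In a weighted $r$-uniform hypergraph, the {\em weighted degree} $d(v)$ is the probability that $r-1$ independent samples complete $v$ to an edge.

\section{Tur\'an Densities of $\{1,k\}$-hypergraphs}
\begin{proof}[Proof of Theorem \ref{t:1k}]
In item 1, $H$ lies between an entirely black $k$-edge and one of its blow-ups. That edge has the stated density, and blowing up preserves density \cite{JL}.

Now suppose that no $k$-edge of $H$ is entirely black, and put $g(x)=1+x-x^k-(1-x)^k$. Since $g'(\frac12)=1$, we have $\beta_k>g(\frac12)\ge g(1)=1$. Take a weighted $\{1,k\}$-graph $P$ with $H\not\to P$. As $H^k$ is $k$-partite, no $k$-edge of $P$ is entirely black. Let $x$ and $y=1-x$ be the weights of its black and white vertices. We may assume $0<x<1$, since otherwise $p_1+p_k\le1$. Let $\epsilon_i$ be the probability that $i$ random white vertices and $k-i$ random black vertices fail to form a $k$-edge. Then
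\[p_1+p_k=1+x-x^k-\sum_{i=1}^k\binom ki\epsilon_ix^{k-i}y^i.\]
For each of the $k$ parts of $H$, send all its black vertices to one random black vertex and all its white vertices to one random white vertex. This is never a homomorphism, so $\sum_{i=1}^k\binom ki\epsilon_i\ge1$. If $x\le\frac12$, it follows that
\[p_1+p_k\le 1+x-x^k-x^{k-1}y=1+x-x^{k-1}\le \tfrac32-2^{1-k}=g(\tfrac12).\]
If $x>\frac12$, it follows that
\begin{equation}\label{eq:stab}
p_1+p_k\le g(x)-\sum_{i=1}^{k-1}\binom ki\epsilon_i\,(x^{k-i}y^i-y^k)\le g(x).
\end{equation}
Hence $\pi(H)\le\beta_k$.

If $H$ is not separable, take $xn$ black vertices, $(1-x)n$ white vertices, and all $k$-sets containing both colors. This hypergraph is $H$-free, which proves item 2.

Finally, let $H$ be separable by $U$, and suppose that $p_1+p_k\to\beta_k$ along a sequence of hypergraphs $P$ as above. Then $x$ eventually stays in a compact subset of $(\frac12,1)$, so \eqref{eq:stab} gives $\epsilon_i\to0$ for $0<i<k$. Send the vertices of $U$ to independent random black vertices and the others to independent random white vertices. This is a homomorphism with probability tending to $1$, a contradiction.
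\end{proof}

In $H_6$, the edges $124$, $135$, $236$ force $4,5,6\notin U$, while $456$ is an edge. So $H_6$ is not separable, and $\pi(H_6)=\max(4x-3x^2)=\frac43$.

\section{Types and Products}
\begin{definition}
A {\em type} is a sequence $\rr=(r_1,\dots,r_q)$ of positive integers, with sum $|\rr|$. An {\em $\rr$-graph} is an $|\rr|$-uniform hypergraph with $q$ vertex classes, in which every edge has $r_s$ vertices in class $s$. An $\rr$-graph {\em avoids} a family $\F$ of $\rr$-graphs if no member of $\F$ has a class-preserving homomorphism to it.
\end{definition}

Members of $\F$ will have edges and no isolated vertices. Put $\ell(k)=k^k/k!$ and $\ell(0)=1$. For a $k$-uniform $G$, let $\Lambda(G)=\ell(k)\lambda(G)$. This is the maximum of $\sum_ex^e$ over $x\ge0$ with total weight $k$. Let $\Lambda(\F)$ be the supremum of $\Lambda(G)$ over $\rr$-graphs avoiding $\F$. The empty family of type $(m)$ has $\Lambda=\ell(m)$.

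In an $\rr$-graph we can rescale the classes separately. By the AM--GM inequality, the maximum defining $\Lambda(G)$ is therefore attained with weight $r_s$ on class $s$.

Given families $\F_1,\F_2$ of types $\rr_1,\rr_2$, enlarge every edge of every member to the concatenated type, using new vertices for each edge. Call the resulting family the {\em join} $\F_1*\F_2$. A hypergraph avoids it if and only if the traces of its edges on the two groups of classes avoid $\F_1$ and $\F_2$, respectively. Hence
\begin{equation}\label{eq:join}
\Lambda(\F_1*\F_2)=\Lambda(\F_1)\Lambda(\F_2).
\end{equation}
A $\chi$-partite member becomes $\max(\chi,|\rr_1|+|\rr_2|)$-partite.

\begin{theorem}\label{t:transfer}
Let $1\le j<k$ and $k\ge3$. Suppose that $a=j+1<k$, or that $a=j\in\{1,k-1\}$. Let $\rr$ be a type with $|\rr|=k$, and let $W$ be a set of classes with $\sum_{s\in W}r_s=a$. From a finite family $\F$ of $k$-partite $\rr$-graphs one can compute a hypergraph $H$ with $R(H)=\{j,k\}$ that is degenerate if and only if
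\[\Lambda(\F)\le\Lambda^*:=\frac{a^a(k-j)^{k-j}}{k!}.\]
\end{theorem}

We keep this notation for the rest of the section. If the classes in $W$ receive total weight $y$, the largest value of $p_k$ in an $\rr$-graph $G$ is the left side of
\begin{equation}\label{eq:thr}
k!\,\Lambda(G)\left(\frac ya\right)^a\left(\frac{1-y}{k-a}\right)^{k-a}\le y^j.
\end{equation}
Dividing by $y^j$ and taking the supremum, we see that \eqref{eq:thr} holds for all $y\in[0,1]$ if and only if $\Lambda(G)\le\Lambda^*$.

A {\em typing} of a $\{j,k\}$-graph assigns a class to each vertex so that every $k$-edge has type $\rr$, and no $j$-edge lies inside the union of the classes in $W$. It is {\em admissible} if the resulting $\rr$-graph avoids $\F$. Connectivity and distance refer to $k$-edges only. In a {\em product} of hypergraphs, the vertices are tuples, and an $r$-set is an edge if every projection maps it onto an $r$-edge. The first lemma is in the spirit of Greenwell and Lov\'asz \cite{GL}.

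\begin{lemma}\label{l:prod}
A product of connected $k$-uniform hypergraphs, each with an edge, is connected. If a map $c$ on its vertices gives every edge type $\rr$, then $c$ depends on one coordinate only.
\end{lemma}
\begin{proof}
By induction it suffices to treat two factors. For edges $e,f$ of the factors, the array $e\times f$ is connected because $k\ge3$. This gives the first claim.

All permutation diagonals of the array carry the same multiset of classes. So, as multisets,
\[\{c(u,v),c(u',v')\}=\{c(u,v'),c(u',v)\}\qquad(u,u'\in e,\ v,v'\in f).\]
If $c(u,v)\ne c(u',v)$, this shows that rows $u$ and $u'$ are constant. Any other row differs in column $v$ from one of them, so it is constant too. Thus either all rows or all columns are constant. Both cannot happen, as $q\ge2$. Two arrays that share a row or a column are of the same kind. By connectivity all arrays are of the same kind, and the second claim follows.
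\end{proof}

In a uniform hypergraph, let $\operatorname{cl}(S)$ consist of $S$ and all $v$ such that $e\setminus S=\{v\}$ for some edge $e$. Say that $S$ {\em generates} the hypergraph if $\operatorname{cl}(\operatorname{cl}(S))$ is the whole vertex set.

\begin{lemma}\label{l:local}
\begin{enumerate}
\item An $r$-uniform hypergraph with all weighted degrees at least $\delta>0$ is generated by a set whose size is bounded in terms of $r$ and $\delta$.
\item Let $P$ be a connected $\{j,k\}$-graph with no admissible typing, and let $S$ generate $P^k$. Then some connected induced subgraph containing $S$ has no admissible typing and has order bounded in terms of $|S|$, $k$ and $\F$.
\end{enumerate}
Both bounds are computable.
\end{lemma}
\begin{proof}
For item 1, choose $n$ with $(1-\delta)^n<\delta/r$, and let $S$ be the union of $n$ independent random $(r-1)$-tuples. Each vertex lies outside $\operatorname{cl}(S)$ with probability less than $\delta/r$. So for some $S$ the complement of $\operatorname{cl}(S)$ has weight less than $\delta/r$. Then every vertex lies in an edge whose other vertices are in $\operatorname{cl}(S)$.

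For item 2, the classes of $k-1$ vertices of a $k$-edge determine the class of the last one. So each $v$ lies in a set $D_v$ of at most $k^2$ vertices such that a typing of $P[S\cup D_v]$ is determined at $v$ by its values on $S$. For $\sigma\colon S\to[q]$, let $\bar\sigma(v)$ be the value so determined, chosen arbitrarily if no such typing extends $\sigma$. The map $\bar\sigma$ is not an admissible typing of $P$. This is witnessed on a bounded set $U_\sigma$, which is an edge or an image of a member of $\F$.

Consider an induced subgraph containing $S$ and all $D_v$ with $v\in\bigcup_\sigma U_\sigma$. Any typing of it agrees with $\bar\sigma$ on $U_\sigma$, where $\sigma$ is its restriction to $S$. So it has no admissible typing. Every vertex of $P$ is within distance $2$ of $S$, so $P$ has diameter at most $5|S|$. We can therefore choose this subgraph connected and of bounded order.
\end{proof}

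\begin{proof}[Proof of Theorem \ref{t:transfer}]
Let $N\ge k$ exceed the computable bounds that arise below. Let $\aH$ be the family of connected hypergraphs $F$ on at most $N$ vertices that have $R(F)=\{j,k\}$ and no admissible typing. It contains the complete $\{j,k\}$-graph on $k$ vertices. Let $H$ be the product of all members of $\aH$.

We first show that $H$ has no admissible typing. By Lemma \ref{l:prod}, a typing of $H$ comes from a map on one factor $F$. Every edge of $F$ lifts to $H$, so this map is a typing of $F$. Hence some $F_0\in\F$ has a class-preserving homomorphism to $F^k$. Being $k$-partite, $F_0$ also maps to a $k$-edge of each other factor. Together these maps give a class-preserving homomorphism $F_0\to H^k$.

Suppose that $\Lambda(\F)>\Lambda^*$. Some weighted $\rr$-graph avoiding $\F$ then has $p_k>y^j$, where $y$ is the weight of the classes in $W$. Take a large blow-up in these proportions, and add all $j$-sets not contained in the union of those classes. The resulting $P$ has $\lambda(P)>1$. It has an admissible typing, so $H\not\to P$. By \eqref{eq:pi}, $H$ is not degenerate.

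Now suppose that $\Lambda(\F)\le\Lambda^*$. Let $H\not\to P$, so that $P$ contains no member of $\aH$. Take an optimal weighting $x$ and delete the vertices of weight zero. Put $f=p_k$ and $m=1-p_j$, and let $d(v)$ be the weighted degree in $P^k$. We must show that $f\le m$.

\medskip\noindent{\bf Case 1:} $a=j+1$. Assume that $f>m$. No $k$-edge induces a member of $\aH$, so every $k$-edge contains $j+1$ vertices spanning no $j$-edge. By the Loomis--Whitney inequality, $j+1$ independent samples span no $j$-edge with probability at most $m^{1+1/j}$. Hence $f\le\binom{k}{j+1}f^{1+1/j}$, that is, $f\ge\binom k{j+1}^{-j}$. If $d'(v)\le1$ is the weighted degree in $P^j$, optimality gives
\[kd(v)+jd'(v)=kf+j(1-m).\]
So $d(v)\ge f/k$ for every $v$, and $P^k$ has a bounded generating set by Lemma \ref{l:local}.

For a component $K$ of $P^k$, let $f_K$ and $m_K$ be the contributions to $f$ and $m$ of samples inside $K$. If $K$ spans no $j$-edge, then $f_K\le x(K)^k\le x(K)^j=m_K$. Otherwise, add a $j$-edge to a bounded generating set of $K$. As $P$ contains no member of $\aH$, Lemma \ref{l:local} shows that $P[K]$ has an admissible typing. If $y$ is the weight of its classes in $W$, then \eqref{eq:thr} gives $f_K\le y^j\le m_K$. Summing over $K$ gives $f\le m$, a contradiction.

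\medskip\noindent{\bf Case 2:} $a=j\in\{1,k-1\}$. Now $\Lambda^*=\ell(k-1)/k$. There is a class $s$ with $r_s=1$ such that $W=\{s\}$ if $j=1$, and $W=[q]\setminus\{s\}$ if $j=k-1$. Let $L_v$ be the link of $v$ in $P^k$, and let $N(v)$ be the union of its edges. For $j=1$, call $v$ {\em quiet} if it is white. For $j=k-1$, call $v$ {\em quiet} if $N(v)$ spans no $j$-edge. In both cases
\[\sum_{v\text{ quiet}}x_v\,x(N(v))^{k-1}\le m.\]
Call $v$ {\em good} if it is quiet and $\lambda(L_v)\le1/k$.

Each vertex $v$ that is not good lies in a bounded connected subgraph $P_v$ with no admissible typing that puts $v$ in class $s$. If $v$ is not quiet, take the offending $j$-edge and $k$-edges joining its vertices to $v$. Otherwise $\lambda(L_v)>1/k$. Restrict $L_v$ to the support of an optimal weighting, where all weighted degrees equal $\lambda(L_v)$, and put $v$ back into each edge. This connected hypergraph has a bounded generating set. It also has $\Lambda=\ell(k-1)\lambda(L_v)>\Lambda^*$, and hence no admissible typing. So Lemma \ref{l:local} supplies $P_v$.

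If a $k$-edge $e$ had no good vertex but had a vertex that is not quiet, then $e\cup\bigcup_{v\in e}P_v$ would belong to $\aH$. Thus a $k$-edge without good vertices consists of quiet vertices. Therefore
\[f\le k\sum_{v\text{ good}}x_vd(v)+\sum_{v\text{ quiet, not good}}x_vd(v)\le\sum_{v\text{ quiet}}x_v\,x(N(v))^{k-1}\le m.\qedhere\]
\end{proof}

\section{Colored Graphs}
In this section $(t,\chi)$ is $(1,5)$ or $(3,8)$. In a {\em colored graph} $\Gamma$, every edge carries a non-empty subset of $[t]$. Subgraphs arise by deleting vertices, edges or colors. Let $c(uv)$ be the number of colors on $uv$, which is zero for a non-edge. Summing over ordered pairs and maximizing over weightings, define
\[Q(\Gamma)=\max_x\sum_{u\ne v}3\left(\tfrac43\right)^{c(uv)}x_ux_v.\]
For a graph with adjacency matrix $A$, put $\En(x)=x^T(3I-A)x$. Suppose that each edge of $\Gamma$ has one color and that $z$ is adjacent to all other vertices. If $z$ has weight $\zeta$ and $x$ denotes the weights on $\Gamma-z$, then the sum above equals
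\begin{equation}\label{eq:cone}
3+2\zeta-5\zeta^2-\En(x).
\end{equation}

\begin{definition}
A {\em rule} is a finite family of rooted colored graphs, each with an edge. A pair $(\Gamma,z)$ {\em obeys} it if no member embeds in $\Gamma$ with its root at $z$. The pair is {\em tame} if the following hold.
\begin{enumerate}
\item The vertex $z$ is joined to all others in color $1$. At most one of these edges has further colors.
\item The graph $\Gamma-z$ has no $4$-cycle. Its degrees are at most $\chi-2$, except that for $t=1$ one vertex $o$ may have degree $\chi-1$.
\item The pair obeys the rule, even after any number of pendant edges of color $1$ are added at $z$.
\end{enumerate}
\end{definition}

The point of the next lemma is that $\chi$ does not depend on the rule.

\begin{lemma}\label{l:rule}
From a rule one can compute a finite family $\F$ of $\chi$-partite $(2,\dots,2)$-graphs with $t+1$ classes such that
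\[\sup_{(\Gamma,z)\text{ tame}}Q(\Gamma)\le\tfrac32\Lambda(\F)\le\sup_{(\Gamma,z)\text{ obeys}}Q(\Gamma).\]
\end{lemma}
\begin{proof}
Call a colored graph $F$ {\em lawful} if it obeys the rule for some root, which may be one of its vertices or a new isolated vertex. This property passes to subgraphs. Let $N$ bound the orders of the members of the rule. An unlawful graph has an unlawful subgraph on at most $N^2$ vertices. To find it, take a violation for the new isolated root, and add one violation for each of its other vertices as root. The first violation also excludes every remaining root.

Number the classes $0,\dots,t$. To {\em cover} a set will mean to extend it to an edge by new vertices used nowhere else. The family $\F$ has two kinds of members.
\begin{itemize}
\item For each unlawful $F$ on at most $N^2$ vertices, put $V(F)\times[\chi]$ in class $0$. Whenever $u\ne v$ and $\mu\ne\nu$, cover the pair $(u,\mu),(v,\nu)$. Also, for each color $s$ of $uv$, take a new triangle in class $s$ and cover the union of this pair with each side of the triangle. Call the result $F^*$.
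\item For each $s\in[t]$, put $[4]\times[5]$ in class $s$ and two vertices $u,v$ in class $0$. Cover $\{(i,\mu),(i',\nu)\}$ whenever $i\ne i'$ and $\mu\ne\nu$. Cover $\{u,v,(i,1),(i',2)\}$ whenever $i<i'$. Call the result $J_s$.
\end{itemize}
The partition by second coordinates extends to a $\chi$-partition of each member, since $\chi\ge\max(5,2t+2)$.

For the upper bound, let $G$ avoid $\F$. For $u,v$ in class $0$, let $L_s(uv)$ be the graph of pairs in class $s$ that lie in an edge with $u$ and $v$. It is $K_4$-free, as $G$ avoids $J_s$. Take a vector $x$ attaining $\Lambda(G)$ with minimal support. Any two vertices of the support lie in an edge, since otherwise we could shift all the weight of one to the other. Define $\Gamma$ on the support in class $0$ by giving $uv$ color $s$ if $L_s(uv)$ contains a triangle. If $F\subseteq\Gamma$ has an edge, then $F^*\to G$. So $\Gamma$ is lawful.

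By the Motzkin--Straus theorem \cite{MS}, the edge polynomial of a graph with total weight $2$ is at most $1$ if the graph is triangle-free, and at most $\frac43$ if it is $K_4$-free. Therefore
\[\Lambda(G)\le\sum_{\{u,v\}}\left(\tfrac43\right)^{c(uv)}x_ux_v\le\tfrac23Q(\Gamma).\]

For the lower bound, let $(\Gamma,z)$ be tame. Define $G$ with class $0$ equal to $V(\Gamma)$ and each other class a copy of $[4]$. For $u\neq v$, let $L_s(uv)$ be the complete multipartite graph with parts $1|23|4$ if $uv$ has color $s$, and with parts $12|34$ otherwise. The edges through $uv$ are obtained by choosing one pair from each $L_s(uv)$. The weights $(\frac23,\frac13,\frac13,\frac23)$ on $[4]$ give $\Lambda(G)\ge\frac23Q(\Gamma)$. It remains to show that $G$ avoids $\F$.

Suppose that $J_s\to G$. For each $i$, two of the five vertices $(i,\mu)$ have the same image $h(i)\in[4]$. No vertex $(i',\nu)$ with $i'\ne i$ has this image. So $h$ is a bijection, and every $(i,\mu)$ maps to $h(i)$. Then some $L_s(uv)$ is $K_4$, which is false.

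Suppose that $F^*\to G$, and let $f_\mu(u)$ be the image of $(u,\mu)$. For $u\ne v$ and $\mu\ne\nu$, the vertices $f_\mu(u)$ and $f_\nu(v)$ are distinct, and their pair has all colors of $uv$. Call $u$ {\em settled} if two of its images coincide, and let $f(u)$ be such a repeated image. Then $f$ embeds the settled part of $F$ in $\Gamma$. We show that the unsettled vertices can be sent to new pendant neighbors of $z$. This makes $F$ lawful, a contradiction. Isolated vertices cause no trouble, so let $u$ be unsettled with a neighbor $v$.

First assume that $z$ is not an image of any unsettled vertex. Each $f_\mu(v)$ has $\chi-1$ neighbors in $\Gamma-z$, so it is $z$ or $o$. It is $o$ for at most one $\mu$, since otherwise $o$ would have $\chi$ such neighbors. Thus $v$ is settled and $f(v)=z$. Hence $v$ is the only neighbor of $u$. Moreover $uv$ has color $1$ only, since several edges at $z$ carry its colors. This is what we needed.

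Now assume that $f_\kappa(u_0)=z$ for some unsettled $u_0$. Then $f_\mu$ avoids $z$ for all $\mu\ne\kappa$, and so does $f$. Any two of the vertices $f_\mu(v)$ with $\mu\ne\kappa$ have $\chi-3\ge2$ common neighbors in $\Gamma-z$, so they coincide. This vertex has $\chi-1$ neighbors in $\Gamma-z$. Hence $t=1$ and $f(v)=o$. Again $v$ is the only possible neighbor of an unsettled vertex, and we finish by redefining $f(v)=z$.
\end{proof}

We now realize rational numbers exactly. Caterpillars were used by Shearer \cite{Sh} to fill an interval with limits of spectral radii. We choose them so that the relevant quantity is an expansion in base $9$.

\begin{prop}\label{p:tune}
There is a non-empty open interval $I\subset(0,\infty)$ in which every rational number equals $\Lambda(\F)$ for some finite family $\F$ of $8$-partite $(2,2,2,2)$-graphs.
\end{prop}
\begin{proof}
Let $\xi=\sum_{n\ge1}d_n9^{-n}$ be a small positive rational. Its digits $d_n\in\{0,\dots,8\}$ are eventually periodic, and $d_1=0$. Form a sequence that starts with $\phi_0=0$, $\phi_1=1$ and continues, for $n=1,2,\dots$, with $d_n+1$ terms $3^n$ and one term $2\cdot3^n$. Then
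\[\gamma:=\sum_{i\ge1}\frac1{\phi_i\phi_{i+1}}=\frac13+\sum_{n\ge1}\frac{d_n+2/3}{9^n}=\frac5{12}+\xi.\]
The numbers $n_i=9-3(\phi_{i-1}+\phi_{i+1})/\phi_i$ lie in $\{0,1,2,3,4\}$. Let $T$ be the infinite tree with spine $u_1u_2\cdots$ and with $n_i$ leaves attached to $u_i$. Give $u_i$ the value $\phi_i$ and its leaves the value $\phi_i/3$. Then $A\phi=3\phi$, so for summable $x$ we have
\begin{equation}\label{eq:ground}
\En(x)=\sum_{uv\in E(T)}\phi_u\phi_v\left(\frac{x_u}{\phi_u}-\frac{x_v}{\phi_v}\right)^2\ge\frac{x_{u_1}^2}{\gamma},
\end{equation}
by the Cauchy--Schwarz inequality along the spine. Equality holds for the vector $\psi$ with value $\phi_i\sum_{l\ge i}1/(\phi_l\phi_{l+1})$ at $u_i$ and a third of this at its leaves. For $\xi=0$ we get
\[\|\psi\|_1=\tfrac5{12}+\tfrac5{12}+\left(\tfrac13+\tfrac19\right)\cdot\tfrac32=\tfrac32.\]
Stage $n$ always contributes $O(3^{-n})$, so $\|\psi\|_1\to\frac32$ as $\xi\to0$.

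Choose $p\ge8$ so that $\phi_{i+1}/\phi_i$ has period $p$ for $i\ge p-1$. Say that $u_i$ and $u_{i'}$ have the same {\em state} if $i=i'$, or if $i,i'\ge p$ and $i\equiv i'\pmod p$. The state of $u_i$ determines $n_i$, the ratios $\phi_{i\pm1}/\phi_i$ and the next state. Give the leaf edges color $1$. Give $u_iu_{i+1}$ color $3$ if $i\le2p$ or $i\equiv0,1,3\pmod p$, and color $2$ otherwise.

The colors on a spine path with $4p$ edges determine its direction and all its states. Indeed, read away from $u_1$, the path contains the word $3232$, which fixes positions modulo $p$, and it does not contain $2323$. If it starts at $u_i$ with $i<p$, its long initial run of $3$'s determines $i$.

Form $\hat T$ by adding infinitely many isolated vertices to $T$, joining a new vertex $z$ to everything in color $1$, and giving $zu_1$ color $2$ as well. Our rule consists of all rooted colored graphs on at most $100p$ vertices that do not embed in $(\hat T,z)$.

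Let a finite pair $(\Gamma,z)$ obey this rule, and let $K$ be a component of $\Gamma-z$. Each edge of $K$ has one color. The edges of colors $2$ and $3$, if any, form a path or a cycle, and all other edges are pendant. If this spine has at most $5p$ edges, then $K$ embeds in $T$. Otherwise, embed its overlapping stretches of $5p$ edges together with their leaves. By the preceding observation, they consistently direct the spine and assign successive states to it, and no vertex has more leaves than its state prescribes. If the spine is a path, then $K$ is a subgraph of $T$, ignoring colors. If it is a cycle, add the missing leaves. The identity in \eqref{eq:ground} then holds, because it involves only the ratios of $\phi$. In all cases $\En(x)\ge0$ on $K$ for $x\ge0$.

At most one edge $zu$ has a color other than $1$. The vertex $u$ goes to $u_1$ in every rooted embedding, so its component lies in $T$ with $u$ at $u_1$. Set $x_u=0$ if there is no such vertex. By \eqref{eq:cone} and \eqref{eq:ground},
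\[Q(\Gamma)\le\max_{\zeta,x_u}\left(3+2\zeta-5\zeta^2+\frac83\zeta x_u-\frac{x_u^2}\gamma\right)=3+\frac1{5-16\gamma/9}.\]

Conversely, take $\zeta=(5-16\gamma/9)^{-1}$ and $x=\frac43\zeta\psi$. Their total weight tends to $\frac{81}{115}<1$ as $\xi\to0$. Truncate $x$, and spread the remaining weight over many pendant neighbors of $z$. This gives tame pairs for which $Q$ approaches the upper bound. Lemma \ref{l:rule} therefore yields a family with
\[\Lambda(\F)=2+\frac{18}{115-48\xi}.\]
As $\xi$ runs over all small positive rationals, this runs over all rationals in an interval.
\end{proof}

\section{Graphs with Spectral Radius near $3$}
A graph has spectral radius at most $3$ exactly when $\En(x)\ge0$ for all $x\ge0$. Let $M$ be a Turing machine started on a blank one-way infinite tape. We may assume that it never leaves the tape and that it idles after halting.

\begin{prop}\label{p:spec}
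From $M$ one can compute a finite family $\G$ of graphs without isolated vertices such that the following hold.
\begin{enumerate}
\item If $M$ halts, some finite $\G$-free graph has spectral radius greater than $3$, no $4$-cycle, one vertex of degree $4$, and all other degrees at most $3$.
\item If $M$ does not halt, every finite $\G$-free graph has spectral radius at most $3$.
\end{enumerate}
\end{prop}

We need two facts about the three-dimensional grid. Given an alphabet with one binary relation for each direction $e_1,e_2,e_3$, a labeling of a box or torus is {\em legal} if the letters at $p$ and $p+e_i$ always satisfy the $i$th relation.

\begin{lemma}\label{l:tile}
From $M$ one can compute such an alphabet, with some letters called {\em origins}, as follows. If $M$ halts, all large tori $\mathbb Z_n^3$ have a legal labeling with exactly one origin. If $M$ does not halt, a legal labeling of $[-n,n]^3$ with an origin at $0$ has no other origin.
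\end{lemma}
\begin{proof}
A letter consists of three bits $b_1,b_2,b_3$ and three Wang tiles. It is an origin if all its bits are $1$. The bit $b_i$ may change only in direction $e_i$. In each plane parallel to $e_i$ and $e_{i+1}$ (indices modulo $3$), the $i$th tiles carry the usual simulation of $M$ (see \cite{Ro}), with time along $e_i$. Each cell with $b_{i+1}=1$ begins a new tape, which no head may enter from the left. Cells record on which side of them the head lies, so that a tape has at most one head. Rows with $b_i=1$ show the initial configuration. Every other row follows from the previous one by a step of $M$. A head in the row just before an initial row must be in the halting state.

If $M$ halts and $n$ is large, put $b_i=1$ exactly where the $i$th coordinate is $0$. This gives the required labeling of the torus. Conversely, suppose that $[-n,n]^3$ has origins at $0$ and $p$, with $p_i\ne0$. The plane through $0$ parallel to $e_i,e_{i+1}$ then has two consecutive initial rows at distance at most $n$. The head starting in column $0$ stays inside the box between them, so $M$ halts.
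\end{proof}

The second fact is the familiar bound on effective resistance. For any real function $y$ on the grid $[m]^3$ and any points $p,q$,
\begin{equation}\label{eq:res}
(y_p-y_q)^2\le56\sum_{uv\text{ a grid edge}}(y_u-y_v)^2.
\end{equation}
Indeed, the Laplacian has an orthonormal basis of cosine eigenfunctions indexed by $\omega\in\{0,\dots,m-1\}^3$. They are bounded by $\sqrt{8/m^3}$, and their eigenvalues are at least $4|\omega|^2/m^2$. The Cauchy--Schwarz inequality gives \eqref{eq:res} with the constant $\frac8m\sum_{\omega\ne0}|\omega|^{-2}\le56$.

\begin{proof}[Proof of Proposition \ref{p:spec}]
A {\em cap} is the Petersen graph with one edge subdivided. To cap a vertex is to join it to the subdividing vertex of a new cap. Number the letters of Lemma \ref{l:tile} by $\sigma=1,2,\dots$. The {\em block} of $\sigma$ is a cycle, its {\em ring}, with caps attached as follows. Six uncapped {\em ports}, named $\pm e_1,\pm e_2,\pm e_3$ in a fixed order, are separated by $6\sigma+1,\dots,6\sigma+6$ capped vertices. If $\sigma$ is an origin, one more uncapped vertex, the {\em outlet}, is inserted next to the first port. Let $L$ be $30$ times the largest order of a block, and choose $d$ with $2^d\ge600L$.

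Let $T_0$ be a capped root with one pendant leaf. Let $T_{i+1}$ be a new root joined to the roots of two copies of $T_i$. Suppose that a rooted graph hangs from a vertex $v$ by one edge. Minimizing $\En$ over its weights contributes $-gx_v^2$, where $g=\frac13$ for a leaf, $g=1$ for a cap, and $g=1/(3-g_1-g_2)$ for a root with two branches. The minimizing weights are non-negative if $x_v$ is. So $g(T_0)=\frac35$, and induction gives
\[2g(T_d)=1+\epsilon,\qquad\epsilon=\frac1{2^{d+2}+1}<\frac1{600L}.\]

The {\em encoding} of a labeled box or torus has one block for each point, with port $e_i$ at $p$ joined to port $-e_i$ at $p+e_i$. From each outlet we hang a path of $2L$ capped vertices. Its last vertex, the {\em apex}, is joined to the roots of two copies of $T_d$. Apexes have degree $4$, and all other degrees are at most $3$.

Every copy of a block in an encoding is one of the original blocks, with the same letter and ports. To see this, note that all cycles of length at most $11$ lie in caps, so copies of caps are original caps. The ring of the copy thus has at most seven uncapped vertices. A cycle passing between blocks contains at least eight ports, so this ring is an original ring. Its length determines the letter, and the distinct gaps determine the ports.

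Put $N=4^{d+5L}$. Let $\G$ consist of
\begin{itemize}
\item the connected graphs on $2,\dots,N$ vertices that do not embed in the encoding of any legal labeling of $[N]^3$, and
\item the graphs on at most ten vertices, none isolated, with two vertices of degree at least $4$.
\end{itemize}
If $M$ halts, encode a legal torus of side greater than $2N$ with one origin. This graph is $\G$-free, has no $4$-cycle, and has the required degrees. Put $x=1$ outside the two copies of $T_d$ and minimize on them. Then $\En(x)=1-2g(T_d)<0$. This proves item 1.

Now suppose that $M$ does not halt, let $\Gamma$ be finite and $\G$-free, and let $x\ge0$. All degrees are at most $4$, so every ball of radius $d+5L$ embeds in an encoding. We may assume that there is a vertex $o$ of degree $4$, and it is unique. Embedding the ball around $o$ shows that two of its edges lead to components of $\Gamma-o$ that are rooted subgraphs of $T_d$. Delete these components to get $\Gamma_0$. Call a vertex $v\ne o$ of $\Gamma_0$ {\em deficient} if its degree is less than $3$. Then
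\[\En(x)\ge D-\epsilon x_o^2,\qquad\mbox{where}\quad D=\sum_{uv\in E(\Gamma_0)}(x_u-x_v)^2+\sum_{v\text{ deficient}}x_v^2.\]
It suffices to prove $x_o^2\le600LD$. Values at distance $l$ in $\Gamma_0$ differ by at most $\sqrt{lD}$, so we are done if a deficient vertex lies within distance $4L$ of $o$. Otherwise the embedded ball covers the whole path from the apex and the block at its other end. Thus $\Gamma_0$ contains an origin block $B_0$ at distance $2L$ from $o$.

By local embedding, two copies of blocks in $\Gamma$ are disjoint or identical. So a block has at most one neighboring block in each of the six directions, and neighboring letters satisfy the relations. Call a block {\em sound} if no deficient vertex lies within distance $L$ of it. In an encoding, all vertices within distance $L$ of a block have degree at most $3$. So the embedding of a ball around a sound block covers all these vertices and their edges. Hence a sound block is the center of a complete $3\times3\times3$ array of blocks in $\Gamma_0$.

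We construct maps $\Phi$ from $[-n,n]^3$ to blocks that respect neighbors in each direction, starting with $\Phi(0)=B_0$. If all blocks in the image are sound, we pass from $n$ to $n+1$. For a new point $q$, let $p$ be the nearest old point, and let $\Phi(q)$ be the block at position $q-p$ in the array around $\Phi(p)$. Any two adjacent points, together with their nearest old points, lie in one such array. So the extension respects neighbors.

The map $\Phi$ is injective on each closed octant. Indeed, if $\Phi(p)=\Phi(q)$ there, following the steps from $p$ to $0$ gives $\Phi(q-p)=B_0$, and Lemma \ref{l:tile} gives $p=q$. As $\Gamma$ is finite, we reach an $n$ for which some $\Phi(p)$ is not sound.

On an octant containing $p$, let $y_q$ be the value of $x$ at the first port of $\Phi(q)$. Each grid edge corresponds to a path of length at most $L$ through two rings, and each edge of $\Gamma_0$ lies on at most six of these paths. So \eqref{eq:res} gives $(y_0-y_p)^2\le336LD$. Passing from $o$ to $B_0$, then to $\Phi(p)$, and then to a deficient vertex, we obtain
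\[x_o\le\left(\sqrt{3L}+\sqrt{336L}+\sqrt{2L}+1\right)\sqrt D\le\sqrt{600LD}.\qedhere\]
\end{proof}

\begin{corollary}\label{c:core}
From $M$ one can compute a finite family $\F_M$ of $5$-partite $(2,2)$-graphs such that $\Lambda(\F_M)\le\frac{32}{15}$ if and only if $M$ does not halt.
\end{corollary}
\begin{proof}
Apply Lemma \ref{l:rule} with $t=1$ to the rule saying that $\Gamma-z$ is $\G$-free. If $M$ does not halt, \eqref{eq:cone} gives $Q(\Gamma)\le\max(3+2\zeta-5\zeta^2)=\frac{16}5$ for every pair obeying it. If $M$ halts, join $z$ to the graph in item 1 of Proposition \ref{p:spec} and to many isolated vertices. This pair is tame. Take $\zeta=\frac15$ and a small vector $x\ge0$ with $\En(x)<0$, and spread the remaining weight over the added vertices. Then \eqref{eq:cone} gives $Q(\Gamma)>\frac{16}5$.
\end{proof}

\section{Degenerate hypergraphs}
\begin{proof}[Proof of Theorem \ref{t:main}]
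It is enough to treat two-element sets. Indeed, let $R(H)=\{j,k\}\subseteq R$, and form $H'$ by adding one disjoint edge of each other size in $R$. Then \eqref{eq:pi} gives $\pi(H')=\pi(H)+|R|-2$. In each case below we compute from $M$ a $\{j,k\}$-graph that is degenerate if and only if $M$ does not halt.

Let $k=5$ and $j\in\{1,4\}$. Join $\F_M$ with the empty family of type $(1)$. This gives $5$-partite $(2,2,1)$-graphs and does not change $\Lambda$. Apply Theorem \ref{t:transfer} with $a=j$. Its threshold is $\Lambda^*=4^4/5!=\frac{32}{15}$, which is that of Corollary \ref{c:core}.

For large $k$ we move the threshold by joins, much as intervals of non-jumps are moved in \cite{GS}. Fix $c$ so large that the interval of products of $c$ elements of $I$ contains some $[\beta,3\beta]$. Every rational in it is a product of $c$ rationals in $I$. Put $\alpha=\frac{32}{15}\beta$ and $s=4+8c$. Join $\F_M$ with $c$ families from Proposition \ref{p:tune}. By \eqref{eq:join}, for every rational $\theta\in[\alpha,3\alpha]$ we obtain an $s$-uniform, $s$-partite family $\F_{M,\theta}$ with
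\[\Lambda(\F_{M,\theta})\le\theta\quad\Longleftrightarrow\quad M\mbox{ does not halt}.\]
Here $\alpha$ and $s$ are absolute constants, and for fixed $\theta$ the family is computable from $M$.

Let $k\ge2s$ and $1\le j<k$. Put $a=\min(j+1,k-1)$ and $b=k-a$. Then $1\le b\le k-2$ and $b\le k-j\le b+1$. So the threshold of Theorem \ref{t:transfer} satisfies
\begin{equation}\label{eq:room}
\Lambda^*\ge\frac{(k/2)^k}{k!}\qquad\mbox{and}\qquad
\frac{\Lambda^*}{\ell(a)\ell(b)}=\frac{(k-j)^{k-j}}{b^b\binom kb}\le\frac{3(b+1)}{\binom kb}\le\frac6k.
\end{equation}
We need a type whose classes form two groups, with sums $a$ and $b$. Put the classes of $\F_{M,\theta}$ in the larger group. Fill each group with at most one class of arbitrary multiplicity and some classes of multiplicity $1$, joining with the empty family on each new class. This multiplies $\Lambda$ by a rational number $Z$, the product of $\ell(m)$ over the new multiplicities $m$.

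Since $\ell(m+1)/\ell(m)<3$, the available values of $Z$ run from $1$ to at least $3^{-s}\ell(a)\ell(b)$, in steps of ratio less than $3$. The first bound in \eqref{eq:room} tends to infinity and the second to zero. So for all $k$ beyond an absolute constant, and for every $j$, we can choose $Z$ with $\theta:=\Lambda^*/Z\in[\alpha,3\alpha]$. The resulting family is $k$-partite, and it has $\Lambda\le\Lambda^*$ if and only if $M$ does not halt. Theorem \ref{t:transfer} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
Item 1 holds because the existence of a homomorphism is decidable. For item 2, sample $n$ vertices independently from an optimal weighting of $P$. They define an $n$-vertex hypergraph $P'\to P$, and for some outcome $\lambda(P')\ge\lambda(P)-\frac1n\sum_{r\in R}\binom r2$. By \eqref{eq:pi}, a finite search thus computes $\pi(H)$ to any given accuracy. A gap above $|R|-1$ would make degeneracy decidable.
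\end{proof}

We have not tried to make $k_0$ small. Apart from $\{1,2\}$ and $\{1,3\}$, we do not know whether degeneracy is decidable for the finitely many sets with $|R|\ge2$ that Theorem \ref{t:main} omits. The case $\{1,4\}$ already contains a uniform problem. By Theorem \ref{t:transfer} with type $(3,1)$, an algorithm for it would decide whether a finite family of $4$-partite $3$-graphs has Tur\'an density at most $\frac14$.

\begin{thebibliography}{99}
\bibitem{BL} S.~Bai and L.~Lu, On the Tur\'an density of $\{1,3\}$-hypergraphs, {\em Electron. J. Combin.} {\bf 26} (2019), P1.34.
\bibitem{BL2} S.~Bai and L.~Lu, Tur\'an density of $2$-edge-colored bipartite graphs with application on $\{2,3\}$-hypergraphs, {\em Electron. J. Combin.} {\bf 28} (2021), P3.42.
\bibitem{Er} P.~Erd\H{o}s, On extremal problems of graphs and generalized graphs, {\em Israel J. Math.} {\bf 2} (1964), 183--190.
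\bibitem{FR} P.~Frankl and V.~R\"odl, Hypergraphs do not jump, {\em Combinatorica} {\bf 4} (1984), 149--159.
\bibitem{GS} B.~Gillott and B.~Randall Shaw, A note on hypergraph non-jumps, arXiv:2612.05804.
\bibitem{GL} D.~Greenwell and L.~Lov\'asz, Applications of product colouring, {\em Acta Math. Acad. Sci. Hungar.} {\bf 25} (1974), 335--340.
\bibitem{JL} T.~Johnston and L.~Lu, Tur\'an problems on non-uniform hypergraphs, arXiv:1301.1870.
\bibitem{JL2} T.~Johnston and L.~Lu, Strong jumps and Lagrangians of non-uniform hypergraphs, arXiv:1403.1220.
\bibitem{LLL} Li, Liu and Liu, Transcendence and undecidability in hypergraph Tur\'an densities, preprint, 2026, as cited in \cite{LL}.
\bibitem{LL} H.~Li and X.~Liu, Turing universality, computability, and incompleteness in hypergraph Tur\'an theory, arXiv:2609.04295.
\bibitem{MS} T.~S.~Motzkin and E.~G.~Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, {\em Canad. J. Math.} {\bf 17} (1965), 533--540.
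\bibitem{Ro} R.~M.~Robinson, Undecidability and nonperiodicity for tilings of the plane, {\em Invent. Math.} {\bf 12} (1971), 177--209.
\bibitem{RS} V.~R\"odl and A.~Sidorenko, On the jumping constant conjecture for multigraphs, {\em J. Combin. Theory Ser. A} {\bf 69} (1995), 347--357.
\bibitem{Sh} J.~B.~Shearer, On the distribution of the maximum eigenvalue of graphs, {\em Linear Algebra Appl.} {\bf 114/115} (1989), 17--20.
\end{thebibliography}

\end{document}
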